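# Whitney Stratification of Real Algebraic Varieties Is EXPSPACE-Complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that deciding whether two points of a real algebraic variety lie in the same stratum of its canonical Whitney stratification is EXPSPACE-complete, even for varieties cut out by quadrics. Over the complex numbers, connectivity in the one-dimensional skeleton is EXPSPACE-complete, and deciding whether a given point is a stratum is NEXP-hard. These bounds concern a single bit of output, so no choice of data structure avoids them. They follow from a realization theorem: the output of a nondeterministic exponential-time machine is the exact locus where a variety of polynomial size fails to be equisingular along a linear subspace.

## 1. Introduction

Computational problems about polynomial equations tend to fall into two groups. Questions about the ideal, such as membership, can require exponential space [14]. The basic questions about the solution set are cheaper. Emptiness, connectivity and the number of irreducible components can be determined in polynomial space [3, 4], and several problems of this kind have recently been placed in the counting hierarchy [1].

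A Whitney stratification depends only on the solution set, so one might hope that it belongs to the second group. Helmer, Leykin and Nanda [10] propose it as a step towards an alternative to cylindrical algebraic decomposition, and their algorithm is much faster on many examples. They leave its worst-case cost unanalysed. We show that the canonical stratification belongs to the first group.

### Whitney Stratifications

A pair $(M,N)$ of disjoint submanifolds satisfies **Condition (B)** at $y\in N$ if the following holds [25]. Whenever $p_j\in M$ and $q_j\in N$ tend to $y$, and both the secant lines $[p_j,q_j]$ and the tangent spaces $T_{p_j}M$ converge, the limiting line lies in the limiting space.

Every variety $X\subset\mathbb C^n$ carries a **canonical flag**
$$\varnothing=X_{-1}\subset X_0\subset\cdots\subset X_n=X,$$
defined from the top down. A point $x\in X_i$ is *regular* if, near $x$, the set $X_i$ is a complex manifold of dimension $i$ and every pair $(X_j-X_{j-1},X_i)$ with $j>i$ satisfies Condition (B). The remaining points form $X_{i-1}$.

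The $X_i$ are varieties, and the connected components of the differences $X_i-X_{i-1}$ are the **canonical strata**. By a theorem of Teissier, they form the coarsest complex algebraic Whitney stratification of $X$ [23, Ch. VI].

If $X$ is defined by real polynomials, then so is each $X_i$. The connected components of the sets $(X_i-X_{i-1})\cap\mathbb R^n$ then form a Whitney stratification of $X(\mathbb R)$ [10, Theorem 4.3]. We call them the **canonical real strata**.

### This Paper

We study three decision problems. The input is a list of integer polynomials defining $X\subset\mathbb C^n$, with exponents in unary, and rational points $p,q\in X$. Its total size is denoted by $S$.

- **SameStratum:** do $p$ and $q$ lie in the same canonical real stratum?
- **Skeleton:** do $p$ and $q$ lie in the same connected component of the complex variety $X_1$?
- **PointStratum:** is $\{p\}$ a canonical stratum?

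**Main Theorem.** *SameStratum and Skeleton are EXPSPACE-complete. PointStratum is NEXP-hard and lies in EXPSPACE. Hardness holds under polynomial-time many-one reductions, even when $X$ is cut out by quadrics.*

In particular, SameStratum and Skeleton cannot be solved in polynomial space. This conclusion needs no complexity-theoretic hypothesis. Finding the connected strata is one of the further goals listed in [10, Remark 3.7], and the theorem determines its complexity for the canonical real stratification.

The lower bound for SameStratum is not an artefact of complexification. In the negative instances that we construct, $p$ and $q$ are separated by *every* stratification of $X(\mathbb R)$ with connected strata and the frontier condition. Hence it is also EXPSPACE-hard to decide whether some Whitney stratification of $X(\mathbb R)$ has $p$ and $q$ in one stratum.

The mechanism is elementary. Suppose that $x,y,z$ are nonzero matrices, with $y$ proportional to $\sigma x$ and $z$ proportional to $\sigma' y$. As $y\to0$, the proportionality of $z$ and $\sigma'\sigma x$ survives, and the frontier condition forces a stratification to record it. Each vanishing matrix therefore doubles the length of the products that the stratification sees.

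The main work is to show that the canonical stratification records nothing more on the subspace of interest. For this we use right multiplication, which commutes with all these relations, together with Teissier's equimultiplicity theorem.

### Earlier Work

Mostowski and Rannou [15] and Rannou [18] compute canonical stratifications by quantifier elimination, in time doubly exponential in the depth of the stratification. Algebraic algorithms appear in [6, 10, 11, 12], and Helmer and Mohr [11] show how to coarsen their output to the canonical stratification. We know of no earlier hardness result beyond the PSPACE-hardness inherited from connectivity [19, 22].

Several of our tools are classical. Doubling a length with a bounded number of new variables is the idea behind Savitch's theorem [21] and the lower bounds of [5, 14]. The encoding of machines by words and matrices follows Post [17] and Paterson [16]. Our upper bound combines the first-order description in [15, 18] with known parallel algorithms.

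### Roadmap

Section 2 collects the facts about stratifications that we need. Section 3 builds a variety from a finite set of matrices and finds its equisingular locus along a linear subspace. Section 4 replaces the matrices by a Turing machine. The lower bounds are proved in Section 5. Section 6 contains the upper bound and some consequences.

## 2. Canonical Strata and Forced Sets

### 2.1. Polar Multiplicities and Condition (B)

Let $A\subset\mathbb C^n$ be an irreducible variety. For $x\in A$, write $\mathbf m(A,x)$ for the sequence of multiplicities at $x$ of $A$ and of its generic local polar varieties at $x$. Set $\mathbf m(A,x)=0$ for $x\notin A$. This function is constructible, and it equals $(1,0,\dots,0)$ exactly at the smooth points of $A$.

In the next two theorems, $Y\subset A$ is a smooth locally closed subvariety with $\dim Y<\dim A$, and $b\in Y$.

**Theorem 2.1** (Teissier [23, Ch. V, Théorème 1.2]; see also [7]). *The pair $(A_{\rm reg}-Y,Y)$ satisfies Condition (B) near $b$ if and only if $\mathbf m(A,\cdot)$ is constant on $Y$ near $b$.*

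**Theorem 2.2** (Verdier [24, Théorème 1.5]). *Suppose that there is a constant $C$ with*
$$\operatorname{dist}(v,T_aA)\le C\,|a-y| \tag{2.1}$$
*for all $y\in Y$ and $a\in A_{\rm reg}-Y$ near $b$, and all unit vectors $v\in T_yY$. Then $(A_{\rm reg}-Y,Y)$ satisfies Condition (B) near $b$.*

Teissier's construction of the canonical flag has the following consequence.

**Lemma 2.3.** *Let $\mathscr A$ be a Boolean algebra of constructible subsets of $\mathbb C^n$ containing $X$. Assume that $\mathscr A$ contains*

1. *the closure of each of its members,*
2. *the irreducible components of each closed member, and*
3. *the level sets of $\mathbf m(A,\cdot)$ for each irreducible closed member $A$.*

*Then $\mathscr A$ contains every $X_i$.*

*Proof.* Let $B$ range over the $i$-dimensional components of $X_i$, and let $A$ range over the $j$-dimensional components of $X_j$ for all $j\ge i$. We claim that $X_{i-1}$ is the union of the components of $X_i$ of dimension less than $i$ and the closures of the sets
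$$\{x\in B\mid \mathbf m(A,x)\text{ differs from its value at a general point of }B\}.$$

Outside this union, the choices of $A$ with $j=i$ show that $X_i$ is smooth of dimension $i$. The other choices give Condition (B) by Theorem 2.1.

Conversely, each $A$ is the closure of a canonical stratum. The stratum through a regular point is therefore contained in $A$ or disjoint from it, and $\mathbf m(A,\cdot)$ is constant on that stratum by Theorem 2.1. This proves the claim, and the lemma follows by descending induction on $i$. ∎

### 2.2. Forced Sets

Let $\mathbb K$ be $\mathbb R$ or $\mathbb C$, and give $X(\mathbb K)$ the Euclidean topology.

**Definition 2.4.** A **stratification** of $X(\mathbb K)$ is a locally finite partition into connected, locally closed topological manifolds, such that the closure of each stratum is a union of strata. A subset is **forced** if it is a union of strata in every stratification.

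Every Whitney stratification of a closed set with connected strata is a stratification in this sense [8, II.5.7]. Forced sets are preserved by Boolean operations and by closure. Since strata are connected, a relatively open and closed subset of a forced set is also forced.

## 3. Stratifications from Matrix Products

### 3.1. The Construction

Let $V$ be the space of complex $d\times d$ matrices, with $d\ge2$, and let $G={\rm GL}_d(\mathbb C)$. We write $x\parallel y$ when $x,y\in V$ are linearly dependent. This is a closed condition, given by $2\times2$ minors. Our data, all defined over $\mathbb Q$, are:

- a finite set $\Sigma=\Sigma^{-1}\subset G$ containing the identity and a nonscalar matrix;
- a linear subspace $W\subset V$ of codimension at least two;
- a map $g(t)=g_0\,u(t)$, where $g_0\in G$ and $u:(\mathbb C^r,+)\to G$ is a polynomial homomorphism;
- an integer $k\ge1$.

Write $\Sigma^j$ for the set of products of $j$ elements of $\Sigma$, with $\Sigma^0=\{1\}$. These sets increase with $j$.

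Let $M=\mathbb C^r\times V^k$, with coordinates $(t,x_1,\dots,x_k)$, and put $x_0:=g(t)$. The **basic sets** in $M$ are
$$R_{ij}^\sigma=\{x_j\parallel\sigma x_i\}\quad(0\le i<j\le k,\ \sigma\in\Sigma),\qquad Q_i=\{x_i\in W\}\quad(1\le i\le k).$$
Each has codimension at least two. List them as $Z_1,\dots,Z_e$. Let $\ell_c\subset\mathbb C^2$ be the line on which $\lambda_c=z_2-cz_1$ vanishes, and define
$$X=\big(M\times\{0\}\big)\cup\bigcup_{c=1}^e\big(Z_c\times\ell_c\big)\ \subset\ E:=M\times\mathbb C^2. \tag{3.1}$$

This variety is cut out by $\prod_c\lambda_c$ and the polynomials $f\prod_{c'\ne c}\lambda_{c'}$, where $f$ is one of the defining equations of $Z_c$. We identify $M$ with $M\times\{0\}$, and $\mathbb C^r$ with
$$T=\{x_1=\cdots=x_k=0,\ z=0\}\subset X.$$
Finally, put $N=2^k-1$. The **walls** are the sets
$$\Delta_\gamma=\{t\in T\mid\gamma g(t)\in W\},\qquad\gamma\in\Sigma^N.$$

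**Theorem 3.1.** *For the variety (3.1), the following hold.*

1. *For $\mathbb K=\mathbb R$ and $\mathbb K=\mathbb C$, the $\mathbb K$-points of $T$ and of each wall are forced in $X(\mathbb K)$.*
2. *The set $U=T-\bigcup_\gamma\Delta_\gamma$, if nonempty, is a canonical stratum of $X$.*

We prove the first assertion in Section 3.2 and the second in Sections 3.3 and 3.4.

### 3.2. The Walls Are Forced

All sets in this subsection are sets of $\mathbb K$-points. For $I\subset\{1,\dots,k\}$, let $M_I\subset M$ be the set on which $x_i=0$ holds exactly for $i\in I$.

**Lemma 3.2.** *The sets $M$, $Z_c$ and $M_I$ are forced.*

*Proof.* Fix a stratification, and let $D$ be the real dimension of $M$. The set $X-M$ is open in $X$ and has dimension less than $D$, so every stratum of dimension $D$ lies in $M$. The strata of smaller dimension meet $M$ in nowhere dense sets. Hence $M$ is the closure of the union of the $D$-dimensional strata, and it is forced.

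The set $Z_c\times(\ell_c-\{0\})$ is open and closed in $X-M$, and its closure meets $M$ in $Z_c$. Thus $Z_c$ is forced.

If $\sigma\in\Sigma$ is nonscalar, then $x_0$ and $\sigma x_0$ are linearly independent, because $x_0$ is invertible. So $R_{0j}^1\cap R_{0j}^\sigma=\{x_j=0\}$, and each $M_I$ is a Boolean combination of basic sets. ∎

**Proposition 3.3.** *Let $|I|=s$, and let $i\ne j$ be elements of $\{0,\dots,k\}-I$.*

1. *For $\gamma\in\Sigma^{2^s}$, the set $M_I\cap\{x_j\parallel\gamma x_i\}$ is forced.*

*For any $i\in\{0,\dots,k\}-I$ with $(i,s)\ne(0,0)$:*

2. *For $\gamma\in\Sigma^{2^s-1}$, the set $M_I\cap\{\gamma x_i\in W\}$ is forced.*

*Proof.* The case $s=0$ follows from Lemma 3.2. For $s>0$, choose $l\in I$ and put $I'=I-\{l\}$.

For (1), write $\gamma=\gamma''\gamma'$ with both factors in $\Sigma^{2^{s-1}}$. By induction, the set
$$P=M_{I'}\cap\{x_l\parallel\gamma'x_i\}\cap\{x_j\parallel\gamma''x_l\}$$
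is forced. Since $x_l\ne0$ on $P$, the closed condition $x_j\parallel\gamma x_i$ holds on $\overline P$. Conversely, a point of $M_I$ satisfying this condition is a limit of points of $P$: set $x_l=\varepsilon\gamma'x_i$ and let $\varepsilon\to0$. So the set in question equals $\overline P\cap M_I$.

For (2), write $\gamma=\gamma''\gamma'$ with $\gamma'\in\Sigma^{2^{s-1}}$ and $\gamma''\in\Sigma^{2^{s-1}-1}$. Apply the same argument to
$$P=M_{I'}\cap\{x_l\parallel\gamma'x_i\}\cap\{\gamma''x_l\in W\}.\qquad∎$$

Taking $I=\{1,\dots,k\}$ and $i=0$ proves Theorem 3.1(1).

### 3.3. A Family of Orbits

We now work over $\mathbb C$. At a point $a=(t,x_1,\dots,x_k,z)\in E$, call an index $i\in\{0,\dots,k\}$ **live** if $x_i\ne0$, and **dead** otherwise. The index $0$ is always live.

**Definition 3.4.** Let $s$ be the number of dead indices at $a$. The graph $\Gamma_a$ has vertices $0,1,\dots,k,\infty$ and two kinds of edges:

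- distinct live indices $i,j$ are adjacent if $x_j\parallel\gamma x_i$ for some $\gamma\in\Sigma^{2^s}$;
- a live index $i$ is adjacent to $\infty$ if $\gamma x_i\in W$ for some $\gamma\in\Sigma^{2^s-1}$.

The group $\mathbb C^r\times G^k$ acts on $E$ by
$$(t,x_1,\dots,x_k,z)\cdot(\tau,h)=(t+\tau,\,x_1h_1,\dots,x_kh_k,\,z).$$
For an element $(\tau,h)$, put $h_0=u(\tau)$ and $h_\infty=1$. The action then sends $x_0$ to $x_0h_0$.

Let $H_a$ be the subgroup on which $h_i=h_j$ for every edge $ij$ of $\Gamma_a$. It is the product of a power of $G$ with either $\mathbb C^r$ or $\ker u$. The latter is an algebraic subgroup of $\mathbb C^r$, hence a linear subspace. So $H_a$ is connected, and the orbit
$$O_a=a\cdot H_a$$
is a smooth, irreducible, locally closed subvariety of $E$.

The next lemma explains the two lengths in Definition 3.4.

**Lemma 3.5.** *Every $b\in E$ has a neighbourhood with the following property. For each $a$ in it, there is a homomorphism $H_b\to H_a$, written $(\tau,h)\mapsto(\tau,h')$, such that:*

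1. *$h'_i=h_i$ whenever $i$ is live at $b$;*
2. *each remaining $h'_i$ is one of $h_0,\dots,h_k,1$, chosen independently of $(\tau,h)$.*

*Proof.* Choose the neighbourhood so that the indices which are live at $b$ remain live. Require also that each condition $x_j\parallel\gamma x_i$ or $\gamma x_i\in W$ with $\gamma\in\Sigma^{2^k}$ which fails at $b$ continues to fail. This is possible because these are finitely many closed conditions.

Let $J$ consist of $\infty$ and the live indices at $b$. We claim that two vertices of $J$ which are connected in $\Gamma_a$ are connected in $\Gamma_b$. It suffices to consider a simple path in $\Gamma_a$ with ends in $J$ and no interior vertex in $J$.

Suppose that $s$ indices are dead at $b$, and that $c$ of them are live at $a$. Dead indices are isolated vertices, so the path has at most $c+1$ edges. These edges are defined using the lengths $2^{s-c}$ and $2^{s-c}-1$. There are two cases.

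- If the ends are $i,j\ne\infty$, then at $a$ we have $x_j\parallel\gamma x_i$ for a product $\gamma$ of length at most $(c+1)2^{s-c}\le2^s$.
- If the ends are $i$ and $\infty$, then at $a$ we have $\gamma x_i\in W$ for a product $\gamma$ of length at most $c\,2^{s-c}+2^{s-c}-1\le2^s-1$.

In either case the same condition holds at $b$, by our choice of neighbourhood. The two ends are therefore adjacent in $\Gamma_b$, which proves the claim.

Now let $(\tau,h)\in H_b$. If a component of $\Gamma_a$ meets $J$, then by the claim $h_i$ takes a single value on the intersection. Define $h'$ to have this value on the whole component. On every other component, put $h'=1$. ∎

### 3.4. Equisingularity Along Orbits

Call a constructible set $C\subset E$ **saturated** if, for every $b\in E$, its indicator function is constant on a Euclidean neighbourhood of $b$ in $O_b$. Saturated sets form a Boolean algebra. Since the orbits are irreducible, a closed subvariety $A$ is saturated exactly when $O_b\subset A$ for all $b\in A$.

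The variety $X$ is saturated. Indeed, consider a point $a$ with $x_j\parallel\sigma x_i$. Either one of the two matrices is zero and stays zero on $O_a$, or $ij$ is an edge of $\Gamma_a$ and $h_i=h_j$ on $H_a$. In both cases the relation holds throughout $O_a$. Likewise, if $x_i\in W$, then either $x_i=0$ or $h_i=1$ on $H_a$. Finally, $z$ is constant on orbits.

**Lemma 3.6.** *The closure of a saturated set is saturated. So is each irreducible component of a closed saturated set.*

*Proof.* We first show that a closed subvariety $A$ is saturated as soon as $O_a\subset A$ for a dense set of points $a\in A$. Let $b\in A$ and $(\tau,h)\in H_b$. Choose such points $a_\nu\to b$, and let $(\tau,h'_\nu)\in H_{a_\nu}$ be given by Lemma 3.5. The matrices in $h'_\nu$ are bounded. They differ from those in $h$ only at indices where $x_i(a_\nu)\to0$. Hence
$$b\cdot(\tau,h)=\lim_\nu\,a_\nu\cdot(\tau,h'_\nu)\in A.$$

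If $C$ is saturated and $a\in C$, then $C$ contains a Zariski dense subset of $O_a$, so $O_a\subset\overline C$. Thus $\overline C$ is saturated.

If $A$ is a component of a closed saturated set and $a\in A$ lies on no other component, then the irreducible set $O_a$ lies in $A$. Such points are dense in $A$. ∎

**Lemma 3.7.** *If $A$ is an irreducible saturated subvariety, then the level sets of $\mathbf m(A,\cdot)$ are saturated.*

*Proof.* We must show that $\mathbf m(A,\cdot)$ is constant on $O_b$ near $b$. This is clear if $b\notin A$. It is also clear if $O_b$ is open in $A$, since $A$ is then smooth along $O_b$. In the remaining case we verify (2.1) for $Y=O_b$ and apply Theorems 2.2 and 2.1.

An element $\xi=(\tau,\xi_1,\dots,\xi_k)$ of the Lie algebra of $H_b$ defines the vector field
$$v_\xi(a)=(\tau,\,x_1\xi_1,\dots,x_k\xi_k,\,0)$$
on $E$. This field is affine, hence Lipschitz. Finitely many such fields give a frame of the tangent bundle of $O_b$ near $b$. It therefore suffices to bound $\operatorname{dist}(v_\xi(y),T_aA)$ for a fixed $\xi$.

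Let $y\in O_b$ and $a\in A_{\rm reg}$ be near $b$. Differentiating the homomorphism of Lemma 3.5 sends $\xi$ to an element $\xi'$ of the Lie algebra of $H_a$. The norm of $\xi'$ is bounded independently of $a$, and $\xi'$ differs from $\xi$ only at indices which are dead at $b$. For such an index we have $x_i(y)=0$, and hence $|x_i(a)|\le|a-y|$. Therefore
$$|v_\xi(y)-v_{\xi'}(a)|\le|v_\xi(y)-v_\xi(a)|+|v_\xi(a)-v_{\xi'}(a)|\le C|a-y|.$$
Since $A$ is saturated, $v_{\xi'}(a)\in T_aO_a\subset T_aA$. This gives (2.1). ∎

*Proof of Theorem 3.1(2).* By Lemmas 3.6 and 3.7, the saturated sets satisfy the hypotheses of Lemma 2.3. So every $X_i$ is saturated.

At a point $b\in U$, the indices $1,\dots,k$ are dead, and $0$ is not adjacent to $\infty$. Hence $\Gamma_b$ has no edges and $O_b=T$. Any $X_i$ which meets $U$ therefore contains $T$, so $U$ lies in a single difference $X_i-X_{i-1}$. Being connected, $U$ lies in a single canonical stratum. By part (1) it is a union of strata, so it equals that stratum. ∎

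## 4. Stratifications from Turing Machines

Fix integers $r,\nu,\delta\ge1$. Fix also a nondeterministic Turing machine $\mathscr M$ which, on each accepting run, prints $\nu$ polynomials of degree at most $\delta$ in $\mathbb Z[t_1,\dots,t_r]$, with coefficients in binary. We call their common zero set in $\mathbb C^r$ a **printed variety**. All implied constants in this section depend only on $\mathscr M$.

**Theorem 4.1** (Realization). *Let $w$ be a word and $\kappa\ge1$ an integer such that $|w|\le2^\kappa$ and every run of $\mathscr M$ on $w$ halts within $2^\kappa$ steps. In time polynomial in $|w|$ and $\kappa$, one can compute integer equations of degree $O(\kappa^2)$ for a variety $X\subset\mathbb C^n$, with $n=O(\kappa)$. This variety contains a coordinate subspace $T=\mathbb C^r$ with the following properties.*

1. *Over both $\mathbb R$ and $\mathbb C$, the subspace $T$ and all varieties printed on input $w$ are forced.*
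2. *The complement of the printed varieties in $T$, if nonempty, is a canonical stratum of $X$.*

We prove this by choosing the data of Section 3.1 so that the nonempty walls are exactly the nonempty printed varieties.

### 4.1. From Runs to Word Equations

Introduce $\nu$ **accumulators**, each holding a polynomial which is initially zero. An **instruction** either doubles an accumulator, or adds to it plus or minus a monomial of degree at most $\delta$.

By Horner's rule, we may replace $\mathscr M$ by a one-tape machine which issues instructions instead of printing. At the end of an accepting run, the accumulators hold the polynomials that $\mathscr M$ would have printed. We also let the new machine erase its tape before accepting. Its running time is $2^{O(\kappa)}$.

Write configurations as words in the usual way [17]. This gives a fixed finite set of rewriting rules, each carrying at most one instruction. It also gives an initial word $C_w$ of length $O(|w|+1)$ and a fixed accepting word $C_{\rm acc}\ne C_w$. The derivations from $C_w$ to $C_{\rm acc}$ are the accepting runs.

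Let $\#$ be a new letter. Form a directed graph with two vertices $o,o'$, whose edges $\epsilon$ are labelled by pairs of words $(\alpha(\epsilon),\beta(\epsilon))$ as follows:

- at each vertex, one loop labelled $(\mathsf a,\mathsf a)$ for each letter $\mathsf a\ne\#$;
- for each rule $P\to P'$, an edge from $o$ to $o'$ labelled $(P,P')$, carrying the instruction of that rule;
- one edge from $o'$ to $o$ labelled $(\#,\#)$.

For a sequence of edges $\epsilon_1,\dots,\epsilon_l$, consider the two word equations
$$\begin{aligned}o\ \mathrm{head}(\epsilon_1)\cdots\mathrm{head}(\epsilon_l)&=\mathrm{tail}(\epsilon_1)\cdots\mathrm{tail}(\epsilon_l)\ o,\\ C_w\,\#\ \beta(\epsilon_1)\cdots\beta(\epsilon_l)&=\alpha(\epsilon_1)\cdots\alpha(\epsilon_l)\ C_{\rm acc}\,\#.\end{aligned}\tag{4.1}$$

**Lemma 4.2.** *Every solution of (4.1) issues the instructions of some accepting run. Every accepting run arises from a solution with $l=2^{O(\kappa)}$.*

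*Proof.* The first equation says that the edges form a closed walk at $o$. Apart from final loops at $o$, the labels of such a walk spell $C_1\#\cdots C_j\#$ and $C'_1\#\cdots C'_j\#$, where $C'_i$ comes from $C_i$ by one rule. Final loops are excluded by the second equation, since its right side ends in $\#$.

The second equation then says that $C_1=C_w$, that $C_{i+1}=C'_i$, and that $C'_j=C_{\rm acc}$. So the solutions describe precisely the derivations. An accepting run has $2^{O(\kappa)}$ steps on words of length $2^{O(\kappa)}$, which gives the bound on $l$. ∎

Choose $k=O(\kappa)$ so that $N=2^k-1$ exceeds this bound.

### 4.2. From Word Equations to Matrices

Identify all letters, including $\#$, $o$ and $o'$, with distinct nonzero digits in a fixed base $\theta$. A word $P$ is then determined by its numerical value $[P]$.

We name the coordinates of $\mathbb C^d$ as follows:

- one *monomial register* for each monomial of degree at most $\delta$, where $y_1$ denotes the register of the monomial $1$;
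- four *word registers* $y_{\rm head},y_{\rm tail},y_\alpha,y_\beta$;
- a register $y_{\rm clock}$;
- the $\nu$ accumulators.

To *append* a word $P$ to a register $y$ is to replace $y$ by $\theta^{|P|}y+[P]y_1$.

For an edge $\epsilon$, let $\sigma_\epsilon$ be the linear map which appends $\mathrm{head}(\epsilon)$, $\mathrm{tail}(\epsilon)$, $\alpha(\epsilon)$ and $\beta(\epsilon)$ to the corresponding word registers, and adds $y_1$ to the clock. If $\epsilon$ carries an instruction, then $\sigma_\epsilon$ also executes it, reading monomials from their registers. Let $\sigma_{\rm idle}$ only add $y_1$ to the clock.

These maps are triangular with nonzero diagonal, and we call them **positive**. Let $\Sigma$ consist of the positive maps, their inverses and the identity. Neither $d$ nor $\Sigma$ depends on $w$ or $\kappa$.

Let $\mathrm{mon}(t)$ be the vector of monomials of degree at most $\delta$, evaluated at $t$. Let $u(t)$ be the matrix which sends $\mathrm{mon}(t')$ to $\mathrm{mon}(t'+t)$ for all $t'$, and which acts as the identity on the other registers. Then $u$ is a polynomial homomorphism. Let $g_0$ add $[o]y_1$ to $y_{\rm head}$ and $[C_w\#]y_1$ to $y_\beta$.

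Write $\eta$ for the unit vector of the register $y_1$. The vector $g(t)\eta=g_0u(t)\eta$ has $\mathrm{mon}(t)$ in its monomial registers, $[o]$ and $[C_w\#]$ in the two registers just named, and zero elsewhere.

Finally, let $W=\{x\in V\mid x\eta\in W_0\}$. Here $W_0\subset\mathbb C^d$ is defined by the vanishing of all accumulators and the equations
$$y_{\rm clock}=Ny_1,\qquad y_{\rm head}=\theta\,y_{\rm tail}+[o]y_1,\qquad y_\beta=\theta^{|C_{\rm acc}\#|}y_\alpha+[C_{\rm acc}\#]y_1.\tag{4.2}$$

*Proof of Theorem 4.1.* Let $\gamma$ be a product of $N$ elements of $\Sigma$. In the vector $\gamma g(t)\eta$ we have $y_1=1$. The clock holds the number of positive factors minus the number of inverse factors. So the first equation of (4.2) holds exactly when all $N$ factors are positive.

Suppose this is so. Reading the factors from right to left and omitting the idle ones gives a sequence of edges. The other two equations of (4.2) do not involve $t$, and they say that this sequence solves (4.1). When it does, Lemma 4.2 shows that the accumulators hold the values at $t$ of the polynomials printed by an accepting run.

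Thus every wall is empty or a printed variety. Conversely, every printed variety is a wall, as we see by padding a solution from Lemma 4.2 with idle factors. Both assertions now follow from Theorem 3.1.

The ambient dimension is $r+kd^2+2$, and there are $e=O(k^2)$ basic sets. The equations following (3.1) therefore have degree $O(k^2)$. After clearing denominators, they can be written down in time polynomial in $|w|$ and $k$. ∎

**Remark 4.3.** Introducing one new variable for each multiplication turns these equations into polynomially many equations of degree at most two. This replaces $X$ by the graph of a polynomial map over $X$. Forced sets and canonical strata are preserved, so all the hardness results below hold for varieties cut out by quadrics.

## 5. Real and Complex Lower Bounds

### 5.1. Point Strata

**Theorem 5.1.** *For each language $L\in\mathrm{NEXP}$, there is a polynomial-time map from words $w$ to varieties $X$ containing a coordinate line $T$, such that:*

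1. *if $w\in L$, then $\{0\}$ is a stratum of every stratification of $X(\mathbb R)$ and of $X(\mathbb C)$, and $T-\{0\}$ is a canonical stratum;*
2. *if $w\notin L$, then $T$ is a canonical stratum.*

*In particular, PointStratum is NEXP-hard.*

*Proof.* Take a nondeterministic machine for $L$ which prints the polynomial $t$ whenever it accepts. Apply Theorem 4.1 with $r=1$. ∎

### 5.2. Real Strata

Let $L\in\mathrm{EXPSPACE}$. Take a deterministic machine which decides $L$ in space $2^\rho$, where $\rho=|w|^{O(1)}$. We may assume that it has a unique accepting configuration, and that this configuration has no successor.

Number the configurations $1,\dots,K$ using $2^{O(\rho)}$ bits each, with $1$ initial and $2$ accepting. Let $\mathscr G_w$ be the undirected graph joining each configuration to its successor. Adjacency can be tested in time $2^{O(\rho)}$. Since every configuration has at most one successor,
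$$w\in L\iff 1\text{ and }2\text{ are connected in }\mathscr G_w.\tag{5.1}$$

We turn this graph into a maze. Call a point of $\mathbb Z^3$ **free** if it has one of the forms
$$(2v,j,0),\qquad(j,2v,2),\qquad(2v,2v',1),$$
where $1\le v,v'\le K$ and $1\le j\le2K$, and where $v,v'$ are equal or adjacent in $\mathscr G_w$. Call the other lattice points of $[-1,2K+1]^3$ **blocked**. Let $\Delta\subset\mathbb R^3$ be the union of the spheres $5|t-c|^2=4$ with blocked centres $c$.

**Lemma 5.2.** *The points $p=(2,1,0)$ and $q=(4,1,0)$ lie in the same component of $\mathbb R^3-\Delta$ if and only if $w\in L$.*

*Proof.* Each vertex $v$ has a row of free points at height $0$ and a column of free points at height $2$. The point $(2v,2v',1)$ joins the row of $v$ to the column of $v'$. There are no other unit steps between these pieces. By (5.1), $w\in L$ if and only if $p$ and $q$ are joined by unit steps through free points.

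Such a lattice path stays at distance at least $1$ from every blocked point. It therefore avoids $\Delta$.

For the converse, note that $3/4<4/5<1$. Each sphere thus encloses the closed unit cube with the same centre, and it does not enclose $p$. So the component of $p$ in $\mathbb R^3-\Delta$ avoids all blocked cubes.

Let $\Omega$ be the union of the closed unit cubes centred at the free points reachable from $p$ by unit steps through free points. Suppose that $y\in\Omega$ lies in no blocked cube. The centres of all cubes containing $y$ lie in $[-1,2K+1]^3$, so they are free. They are also connected to each other by unit steps. Hence $\Omega$ is a neighbourhood of $y$.

It follows that $\Omega$ meets the complement of the blocked cubes in a relatively open and closed set. This set contains the component of $p$. If that component contains $q$, then $q$ is reachable from $p$. ∎

**Theorem 5.3.** *For each $L\in\mathrm{EXPSPACE}$, there is a polynomial-time map $w\mapsto(X,p,q)$ such that:*

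1. *if $w\in L$, then $p$ and $q$ lie in the same canonical real stratum;*
2. *if $w\notin L$, then $p$ and $q$ lie in different strata of every stratification of $X(\mathbb R)$.*

*In particular, SameStratum is EXPSPACE-hard.*

*Proof.* Let $\mathscr M$ guess a lattice point $c$, check that it is blocked, and print $5\sum_{i=1}^3(t_i-c_i)^2-4$. This takes time $2^{O(\rho)}$. Apply Theorem 4.1 with $r=3$ and $\kappa=O(\rho)$.

By Theorem 4.1(2), the components of $T(\mathbb R)-\Delta$ are canonical real strata. By Theorem 4.1(1), in any stratification the stratum through $p$ is a connected subset of $T(\mathbb R)-\Delta$. Now apply Lemma 5.2. ∎

### 5.3. Complex Skeleta

Walls do not disconnect a complex vector space, so here we draw the graph itself. The use of unions of lines follows Scheiblechner [22].

**Theorem 5.4.** *Skeleton is EXPSPACE-hard.*

*Proof.* Put $c(v)=(v,v^2,v^3)$. Let $\mathscr M$ print equations for each point $c(v)$, and for the line through $c(v)$ and $c(v')$ whenever $v\ne v'$ are adjacent in $\mathscr G_w$. Let $\Delta\subset\mathbb C^3$ be the union of these points and lines.

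Any four of the points $c(v)$ are affinely independent. So no printed line contains a third point $c(v'')$, and lines coming from disjoint edges do not meet. By (5.1), the points $p=c(1)$ and $q=c(2)$ are connected in $\Delta$ exactly when $w\in L$.

Let $X$ be given by Theorem 4.1. The set $\Delta$ is a union of canonical strata, and $T-\Delta$ is a stratum of dimension three. Hence $X_1\cap T=\Delta$.

For $\lambda\ne0$, the map $(t,x,z)\mapsto(t,\lambda x,\lambda z)$ preserves the variety (3.1), and so it preserves $X_1$. Since $X_1$ is closed, letting $\lambda\to0$ shows that $(t,x,z)\mapsto(t,0,0)$ retracts $X_1$ onto $\Delta$. Therefore $p$ and $q$ are connected in $X_1$ if and only if they are connected in $\Delta$. ∎

## 6. Complexity Analysis and Comparison

### 6.1. The Upper Bound

We use two known parallel algorithms.

**Quantifier elimination** (Renegar [20, Theorem 1.2]). Consider a formula over $\mathbb R$ with $\ell$ free variables and $\omega$ quantifier blocks of sizes $n_1,\dots,n_\omega$. Suppose that it involves $s$ polynomials of degree at most $D$, with integer coefficients of bit size at most $\tau$. An equivalent quantifier-free formula can be computed in parallel time
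$$\big(2^\omega\,\ell\,n_1\cdots n_\omega\log(sD\tau)\big)^{O(1)},$$
plus the time needed to evaluate the Boolean part of the formula.

**Connectivity** (Heintz, Roy and Solernó [9]; see also [4, 13]). Consider a subset of $\mathbb R^\ell$ given by a quantifier-free formula of dense size $D$. Whether two given points lie in the same component can be decided in parallel time $(\ell\log D)^{O(1)}$.

A parallel computation can be simulated in space polynomial in its running time [2]. Space-bounded computations can be composed by recomputing intermediate bits when they are needed.

**Proposition 6.1.** *SameStratum, Skeleton and PointStratum lie in EXPSPACE.*

*Proof.* As in [15, 18], identify $\mathbb C^n$ with $\mathbb R^{2n}$ and write out the definition of a regular point. The set $X_i$ is a complex $i$-manifold near $x$ when, in suitable linear coordinates, it is locally the graph of a complex differentiable map on an open subset of $\mathbb C^i$. This is a first-order condition. So is Condition (B), once tangent vectors are expressed as limits of secants.

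Thus $X_{i-1}$ is defined in terms of $X_i,\dots,X_n$ by a formula of size $n^{O(1)}$ with a bounded number of quantifier alternations. Unfolding the at most $n$ levels gives a prenex formula for each $X_i$ with $O(n)$ quantifier blocks and size $2^{S^{O(1)}}$.

The product of the block sizes is again $2^{S^{O(1)}}$. Quantifier elimination therefore takes parallel time $2^{S^{O(1)}}$ and produces a formula of doubly exponential size. Evaluating the formula for $X_0$ at $p$ decides PointStratum.

For the other two problems, apply the connectivity algorithm to $X_1$, or to the real points of the difference $X_i-X_{i-1}$ containing $p$. Its parallel time is also $2^{S^{O(1)}}$. ∎

Together with Theorems 5.1, 5.3 and 5.4 and Remark 4.3, this proves the Main Theorem.

### 6.2. Dependence on the Number of Variables

Theorem 4.1 uses only $O(\kappa)$ variables. This yields bounds in terms of the ambient dimension $n$.

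**Corollary 6.2.** *There is a constant $c>0$ for which the following hold.*

1. *Neither SameStratum nor Skeleton can be decided in space $2^{cn}S^{O(1)}$.*
2. *Under the Exponential Time Hypothesis, PointStratum cannot be decided in time $S^{O(2^{cn})}$.*

*Proof.* For (1), the space hierarchy theorem gives a language decidable in space $O(4^{|w|})$ but not in space $O(2^{|w|})$. Theorems 5.3 and 5.4 reduce it to instances of polynomial size with $n\le C|w|$. Take $c\le1/(2C)$.

For (2), apply the proof of Theorem 5.1 to 3-SAT. Here $\kappa=O(\log|w|)$, so $n\le C\log_2|w|$. An algorithm with the stated running time would decide 3-SAT in time $2^{O(|w|^{cC}\log|w|)}$. A formula in $v$ variables has length $O(v^4)$ after repeated clauses are removed. For $cC\le1/5$, the running time is therefore $2^{o(v)}$. ∎

### 6.3. Numerical Criteria

Theorem 2.1 detects Condition (B) for one pair of strata by a numerical invariant. One might look for an efficiently computable invariant which detects the whole canonical stratification.

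**Corollary 6.3.** *Let $\iota(X,x)$ be an invariant which is constant on canonical strata, and nonconstant on every line in $X$ that is a union of more than one canonical stratum. If $\iota$ can be computed at rational points in time $2^{S^{O(1)}}$, then $\mathrm{EXP}=\mathrm{NEXP}$.*

*Proof.* In Theorem 5.1, the values of $\iota$ at the points $t=0$ and $t=1$ of $T$ differ exactly when $w\in L$. ∎

### 6.4. Scope

These are worst-case results, and they are compatible with the good experimental performance reported in [10, 11]. An algorithm which returns a non-minimal stratification need not answer our three questions, although its strata must still respect every set forced by Theorem 4.1(1).

Our varieties are reducible, and we make no claim about complex hypersurfaces. The exact position of PointStratum between NEXP and EXPSPACE remains open.

## References

1. R. Andrews, A. Garg, R. Oliveira and É. Schost. Some algebraic and geometric computations in CH via Chow forms. arXiv:2611.05289, 2026.
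2. A. Borodin. On relating time and space to size and depth. *SIAM J. Comput.* 6, 1977.
3. P. Bürgisser and P. Scheiblechner. On the complexity of counting components of algebraic varieties. *J. Symbolic Comput.* 44, 2009.
4. J. Canny. Some algebraic and geometric computations in PSPACE. *Proc. 20th STOC*, 1988.
5. J. H. Davenport and J. Heintz. Real quantifier elimination is doubly exponential. *J. Symbolic Comput.* 5, 1988.
6. S. T. Đinh and Z. Jelonek. Thom isotopy theorem for nonproper maps and computation of sets of stratified generalized critical values. *Discrete Comput. Geom.* 65, 2021.
7. A. Giles Flores and B. Teissier. Local polar varieties in the geometric study of singularities. *Ann. Fac. Sci. Toulouse Math.* 27, 2018.
8. C. G. Gibson, K. Wirthmüller, A. A. du Plessis and E. J. N. Looijenga. *Topological Stability of Smooth Mappings.* Lecture Notes in Math. 552, Springer, 1976.
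9. J. Heintz, M.-F. Roy and P. Solernó. Single exponential path finding in semi-algebraic sets, Part II: the general case. In *Algebraic Geometry and its Applications*, Springer, 1994.
10. M. Helmer, A. Leykin and V. Nanda. Effective Whitney stratification of real algebraic varieties. *Math. Comp.*, 2025, doi:10.1090/mcom/4157. arXiv:2307.05427.
11. M. Helmer and R. Mohr. Faster computation of Whitney stratifications and their minimization. arXiv:2406.17122.
12. M. Helmer and V. Nanda. Conormal spaces and Whitney stratifications. *Found. Comput. Math.* 23, 2023. Corrected version at arXiv:2106.14555.
13. D. Kozen and C.-K. Yap. Algebraic cell decomposition in NC. *Proc. 26th FOCS*, 1985.
14. E. W. Mayr and A. R. Meyer. The complexity of the word problems for commutative semigroups and polynomial ideals. *Adv. Math.* 46, 1982.
15. T. Mostowski and E. Rannou. Complexity of the computation of the canonical Whitney stratification of an algebraic set in $\mathbb C^n$. *Proc. AAECC-9*, Lecture Notes in Comput. Sci. 539, 1991.
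16. M. S. Paterson. Unsolvability in $3\times3$ matrices. *Stud. Appl. Math.* 49, 1970.
17. E. L. Post. Recursive unsolvability of a problem of Thue. *J. Symbolic Logic* 12, 1947.
18. E. Rannou. The complexity of stratification computation. *Discrete Comput. Geom.* 19, 1998.
19. J. H. Reif. Complexity of the mover's problem and generalizations. *Proc. 20th FOCS*, 1979.
20. J. Renegar. On the computational complexity and geometry of the first-order theory of the reals, Parts I–III. *J. Symbolic Comput.* 13, 1992.
21. W. J. Savitch. Relationships between nondeterministic and deterministic tape complexities. *J. Comput. System Sci.* 4, 1970.
22. P. Scheiblechner. On the complexity of deciding connectedness and computing Betti numbers of a complex algebraic variety. *J. Complexity* 23, 2007.
23. B. Teissier. Variétés polaires II: multiplicités polaires, sections planes, et conditions de Whitney. In *Algebraic Geometry (La Rábida, 1981)*, Lecture Notes in Math. 961, Springer, 1982.
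24. J.-L. Verdier. Stratifications de Whitney et théorème de Bertini–Sard. *Invent. Math.* 36, 1976.
25. H. Whitney. Tangents to an analytic variety. *Ann. of Math.* 81, 1965.
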